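\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{example}[Theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\oC}{\overline{C}}
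\newcommand{\sBT}{s^{\mathsf{BT}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[B-model CEI and HAE in all dimensions]{B-model categorical enumerative invariants and\\ holomorphic anomaly equations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove holomorphic anomaly equations, with arbitrary descendant insertions, for the B-model categorical enumerative invariants (CEI) of smooth projective varieties with trivial canonical bundle in any dimension, and of Calabi--Yau components of derived categories. We then show that the infinitesimal symmetries of CEI form a local system, and deduce that a nonzero holomorphic two-form forces all invariants of genus at least two to vanish. It follows that the equation of Bershadsky--Cecotti--Ooguri--Vafa, proved by Shen and Tu for simply connected Calabi--Yau threefolds, holds with no hypothesis on the fundamental group. We also compute all CEI of K3 surfaces, and all positive genus CEI of abelian varieties of dimension at least two.
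\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The categorical enumerative invariants (CEI) of Costello~\cite{Cos} and C\u ald\u araru--Tu~\cite{CT} are numbers, modeled on Gromov--Witten invariants, attached to a smooth and proper Calabi--Yau category. For derived categories of coherent sheaves they are a candidate for the higher genus B-model. Shen and Tu~\cite[Theorem 1.1]{ST} confirmed the basic prediction of Bershadsky--Cecotti--Ooguri--Vafa (BCOV)~\cite{BCOV} about this model: the CEI of a miniversal family of simply connected projective Calabi--Yau threefolds satisfy the holomorphic anomaly equation. In this paper we remove the restrictions on the dimension and on the fundamental group, and we allow noncommutative fibers. For almost all of the new varieties we also solve the equations in genus at least two, holomorphic ambiguity included. We work over $\C$.

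\subsection{B-model CEI in arbitrary dimension}

A \emph{Calabi--Yau manifold} will mean a connected smooth projective variety $X$ of dimension $d\geq 1$ with $\omega_X\cong\cO_X$. A smooth projective family of such varieties over a smooth base $M$ is an example of a \emph{geometric family of Calabi--Yau categories} $\cC$ (Definition~\ref{def:family}). Kuznetsov components of Fano varieties give further examples.

Let $V=\bigoplus_j V^j$, with $V^j=HH_{d-j}(\cC/M)$, be the bundle of shifted Hochschild homology, and let $\eta$ be its Mukai pairing. The parity of $V^j$ is that of $j$. For a Calabi--Yau manifold,
\[ V^j=\bigoplus_{(d-p)+q=j}H^{p,q}(X).\]
A local generator $\Omega$ of the line bundle $\LL=V^0$ and the Blanc--To\"en splitting $\sBT$ of the Hodge filtration determine the \emph{B-model CEI}
\[ \langle x_1,\ldots,x_n\rangle_g,\qquad x_i\in V[\psi],\quad n\geq 1,\quad 2g-2+n>0.\]
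These are real-analytic functions on $M$. Unstable invariants are zero by convention, and Koszul signs are suppressed. For $g\geq 2$ one puts
\[ \langle\;\rangle_g=\frac{\langle\Omega\psi\rangle_g}{2g-2},\qquad F_g=\langle\;\rangle_g\,\Omega^{2g-2}\in C^\infty(\LL^{2g-2}).\]

\subsection{The holomorphic anomaly equations}

In the Hodge decomposition, the Gauss--Manin connection is $D+\db+C+\oC$. Here $D$ is a $(1,0)$-connection on each $V^j$, the operator $C\colon V^j\to V^{j+2}$ is a $(1,0)$-form on $M$, and $\oC\colon V^j\to V^{j-2}$ is a $(0,1)$-form. We write
\[ \Delta=(\oC\otimes\id)\,\eta^{-1}=\Delta'\otimes\Delta'',\]
where a sum is understood in the last expression.

\begin{Theorem}\label{thm:hae}
Let $\cC$ be a geometric family of Calabi--Yau categories of any dimension. For all $g,n\geq0$ with $2g-2+n>0$, and all local holomorphic sections $x_1,\ldots,x_n$ of $V[\psi]$, we have
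\begin{equation}\label{eq:hae}
\begin{split}
\db\langle x_1,\ldots,x_n\rangle_g={}&\frac12\langle\Delta',\Delta'',x_1,\ldots,x_n\rangle_{g-1}
+\frac12\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\{1,\ldots,n\}}}\langle x_I,\Delta'\rangle_{g_1}\langle\Delta'',x_J\rangle_{g_2}\\
&-\sum_{i=1}^n\langle x_1,\ldots,\psi\,\oC x_i,\ldots,x_n\rangle_g .
\end{split}
\end{equation}
\end{Theorem}

In dimension three, the BCOV equation is a closed equation for the sections $F_g$ alone. It requires a miniversality condition, and we consider two.
\begin{itemize}
\item[(a)] $\cC$ is a geometric family with $d=3$ and $V^1=0$, and $C$ maps $T_M\otimes\LL$ isomorphically onto $U:=V^2$.
\item[(b)] $\cC$ comes from a miniversal family of \emph{polarized} Calabi--Yau threefolds, with arbitrary fundamental group. Equivalently, $C$ maps $T_M\otimes\LL$ isomorphically onto $U:=H^{2,1}_{\rm prim}$.
\end{itemize}
In both cases $D$ induces a connection on $T_M$, and the $U\otimes U$ component of $\Delta$ is a $(0,1)$-form with values in $T_M^{\otimes2}\otimes\LL^2$. As in~\cite{ST}, we denote contraction with this form by $\oC\diamond$, and we write $DF_1$ for the $(1,0)$-form $\langle C\Omega\rangle_1$.

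\begin{Theorem}\label{thm:bcov}
In each of the cases {\rm (a)} and {\rm (b)}, and for each $g\geq2$,
\begin{equation}\label{eq:bcov}
\db F_g=\frac12\,\oC\diamond\Big(DDF_{g-1}+\sum_{r=1}^{g-1}DF_r\otimes DF_{g-r}\Big).
\end{equation}
\end{Theorem}

For simply connected threefolds, (b) is ordinary miniversality, so Theorem~\ref{thm:bcov} contains~\cite[Theorem 1.1]{ST}. When $b_1\neq0$, hard Lefschetz gives $H^{2,1}_{\rm prim}\neq H^{2,1}$, and a projective family can be miniversal only in the polarized sense.

\begin{remark}
For simply connected threefolds, Theorem~\ref{thm:hae} is~\cite[Proposition 7.8]{ST}, and Tu~\cite{Tu2} has since derived background independence and Yamaguchi--Yau finite generation in that setting. Our proofs of Theorem~\ref{thm:hae} and of case (a) follow the method of~\cite{ST}. Case (b) with $b_1\neq0$ needs a different argument, because~\eqref{eq:hae} then contains odd, Poisson, gerby and non-projective insertions, none of which is a derivative along $M$. For elliptic curves, equations of the shape~\eqref{eq:hae} are known in Costello--Li theory~\cite{Li} and in Gromov--Witten theory~\cite{OP}.
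\end{remark}

\subsection{Solving the equations}

An anomaly equation determines the invariants only up to a holomorphic ambiguity in each genus. The following theorem removes that ambiguity for a large class of varieties. It is also the main step towards case (b) of Theorem~\ref{thm:bcov}.

\begin{Theorem}\label{thm:vanishing}
Let $X$ be a Calabi--Yau manifold of dimension $d$.
\begin{enumerate}
\item If $H^0(X,\Omega_X^2)\neq0$, then all B-model CEI of $X$ of genus $g\geq2$ vanish.
\item If $d\geq4$, the same holds, except possibly when $d=4$, $b_1(X)=2$ and $g=2$.
\item If $X$ is an abelian variety and $d\geq2$, then all B-model CEI of genus $g\geq1$ vanish.
\item If $X$ is a K3 surface, then for $x,y\in V$
\begin{align*}
\langle x\psi^{k_1},y\psi^{k_2},\Omega\psi^{k_3},\ldots,\Omega\psi^{k_n}\rangle_0&=\eta(x,y)\int_{\overline{M}_{0,n}}\psi_1^{k_1}\cdots\psi_n^{k_n},\\
\langle\Omega\psi^{k_1},\ldots,\Omega\psi^{k_n}\rangle_1&=24\int_{\overline{M}_{1,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}.
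\end{align*}
Up to reordering and rescaling, every nonzero invariant with insertions in the spaces $V^j\psi^k$ is one of these.
\end{enumerate}
\end{Theorem}

We have not been able to decide the exceptional case in (2); see Remark~\ref{rem:open}. Apart from that case, invariants of genus at least two can be nonzero only for elliptic curves and for threefolds with $b_1=0$. Elliptic curves do have nonzero invariants in every genus (Example~\ref{ex:elliptic}). Part (4) extends to noncommutative K3 surfaces (Corollary~\ref{cor:nck3}).

\begin{remark}
Parts (3) and (4) mirror the familiar triviality of the Gromov--Witten theory of abelian varieties and K3 surfaces. That fact rests on deformation invariance, whereas B-model invariants depend on the complex structure. In genus one there is an analogous statement for the BCOV torsion invariant~\cite[Proposition 5.11]{EFM}. Constraints of a different kind on the holomorphic ambiguity of CEI, coming from degenerations, are due to C\u ald\u araru--Fang--Tu~\cite{CFT}.
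\end{remark}

\subsection{Symmetries and Noether--Lefschetz loci}

The proof of Theorem~\ref{thm:vanishing} goes as follows. By Morita invariance, cup product with the first Chern class of a line bundle is an infinitesimal symmetry of CEI. The anomaly equation and the divisor equation imply that infinitesimal symmetries are preserved by parallel transport, provided they are allowed to act through Givental's quantization (Theorem~\ref{thm:local-system}). We can therefore collect line bundles from all the Noether--Lefschetz loci of a family and transport the resulting symmetries to a single fiber. In the cases that matter, their span contains cup product with a holomorphic two-form and with its conjugate. Together with one Fourier--Mukai transform, these symmetries generate a grading operator. Invariance under that grading is impossible for a nonzero invariant of genus at least two.

\subsection*{Organization of the paper}

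Section~\ref{sec:cei} states the known results that we use. Theorem~\ref{thm:hae} is proved in Section~\ref{sec:hae}, and the local system of symmetries is constructed in Section~\ref{sec:symmetries}. We prove Theorem~\ref{thm:vanishing} in Section~\ref{sec:vanishing} and Theorem~\ref{thm:bcov} in Section~\ref{sec:bcov}.

\section{Recollections of CEI in families}\label{sec:cei}

\subsection{Geometric families}

A smooth and proper Calabi--Yau category of dimension $d\geq1$ is \emph{connected} if $HH^j=0$ for $j<0$ and $HH^0=\C$. The Calabi--Yau structure identifies $HH^j$ with $V^j$. In the connected case $HC^-_d=HH_d=V^0$, so a Calabi--Yau structure is the same as a nonzero vector $\Omega\in V^0$.

\begin{Definition}\label{def:family}
Let $M$ be a smooth connected variety. A \emph{geometric family of Calabi--Yau categories} of dimension $d$ is an $M$-linear admissible subcategory $\cC\subset\Perf(\mathfrak{Y})$, where $\mathfrak{Y}\to M$ is smooth and projective, such that
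\begin{enumerate}
\item every fiber $\cC_b$ is a connected Calabi--Yau category of dimension $d$;
\item locally on $M$, the category $\cC$ has a generator whose relative self-Ext sheaves are locally free.
\end{enumerate}
\end{Definition}

Condition (2) is the one under which CEI of families are constructed in~\cite[Section 7.1]{ST}. With homological transfer and the unital Darboux theorem of~\cite{AT}, it provides a strictly unital cyclic $A_\infty$-model that is locally free of finite rank over $M$; see also the proof of~\cite[Lemma 3.2]{CFT}. The condition always holds on a dense Zariski open subset. For a smooth projective family of Calabi--Yau manifolds it holds everywhere: take the generator $\bigoplus_{a=0}^{d}\cO(a)$ with $\cO(1)$ very ample, and use Kodaira vanishing and the constancy of Hodge numbers.

\begin{example}
The Kuznetsov component of a smooth cubic sevenfold is a Calabi--Yau category of dimension three~\cite{Kuz}. It has $V^0=H^{5,2}$, $V^1=0$ and $V^2=H^{4,3}$. By Griffiths' residue description, $V^2$ is the $84$-dimensional space of first order deformations of the cubic. So a miniversal family of general cubic sevenfolds satisfies condition (a).
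\end{example}

\subsection{Splittings}

Let $u$ be the cyclic variable, put $\psi=-u$, and give $V^j\psi^k$ the degree $j+2k$. Write $\cH_+\subset\cH$ for the shifted negative and periodic cyclic homology of $\cC$ over $M$, regarded as graded modules. They carry the higher residue pairing, and $\cH$ carries Getzler's flat connection $\nabla$, which preserves the pairing. A \emph{splitting} is a graded $\psi$-linear isomorphism $s\colon V[\psi]\to\cH_+$ that is the identity modulo $\psi$ and identifies the higher residue pairing with $\eta(f(-\psi),f'(\psi))$. We put $\nabla^s=s^{-1}\nabla s$, a connection on $V[\psi^{\pm1}]$. The projection $V[\psi^{\pm1}]\to V[\psi]$ is denoted by $f\mapsto f_+$.

Tu's comparison theorem~\cite{Tu1} applies to $\Perf(\mathfrak{Y})$. It says that the Todd-twisted HKR map identifies periodic cyclic homology at $u=1$ with de Rham cohomology. The identification respects the Hodge filtrations, the connections, and the rational structures, the categorical one being Blanc's~\cite{Bla}. It takes the pairing to the intersection pairing, up to signs and normalization. The Hodge decomposition, with summands grouped by $p-q$, is then the Blanc--To\"en splitting $\sBT$.

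For general $\cC$, the inclusion into $\Perf(\mathfrak{Y})$ and its adjoint exhibit $\cH$ as the image of a projector. By functoriality this projector is flat and respects the filtration and the rational structure, so it respects $\sBT$; compare~\cite{Per}. The inclusion preserves the pairing. Hence $\sBT$ restricts to a real-analytic splitting for $\cC$, and Griffiths transversality gives
\begin{equation}\label{eq:gm}
\nabla^{\sBT}=D+\db-\psi^{-1}C-\psi\,\oC .
\end{equation}
Since the pairing is flat, $D$ preserves $\eta$, and $C$ and $\oC$ are self-adjoint.

\subsection{Properties of CEI}\label{subsec:properties}

Each splitting $s$ gives graded symmetric multilinear forms $\langle\cdots\rangle_g^s$ on $V[\psi]$. The conventions in the literature differ by a sign depending on the genus. We follow~\cite{HY}, so that all formulas look as they do in Gromov--Witten theory. In the following list $(g,n)$ is stable and $n\geq1$.

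\begin{itemize}
\item[(P1)] \emph{Dimension and scaling}~\cite[Appendix A and Section 9.1]{CT}. An invariant with homogeneous insertions vanishes unless
\[ \sum_{i=1}^n(\deg x_i-2)=2(3-d)(g-1).\]
Replacing the Calabi--Yau structure $\Omega$ by $c\,\Omega$ multiplies it by $c^{2-2g-n}$.

\item[(P2)] \emph{Change of splitting}~\cite[Proposition 6.13]{CT}; for the graph form see~\cite[Section 7.3]{ST} and~\cite[Proposition 3.7]{HY}. If $s'=sR$, then $\langle x_1,\ldots,x_n\rangle_g^{s'}$ is a sum over stable graphs $\mathbb{G}$ of type $(g,n)$, with weights $1/|\Aut\mathbb{G}|$. The vertices carry the invariants of $s$, the legs carry $R(\psi)x_i$, and the edges carry
\[ \frac{\eta^{-1}-\big(R(\psi')\otimes R(\psi'')\big)\eta^{-1}}{\psi'+\psi''}.\]

\item[(P3)] \emph{Dilaton and string equations}~\cite[Theorems 3.5 and 5.1]{ST}. We have
\begin{align*}
\langle\Omega\psi,x_1,\ldots,x_n\rangle^s_g&=(2g-2+n)\langle x_1,\ldots,x_n\rangle^s_g,\\
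\langle\Omega,x_1,\ldots,x_n\rangle^s_g&=\sum_i\langle x_1,\ldots,(\psi^{-1}x_i)_+,\ldots,x_n\rangle^s_g .
\end{align*}

\item[(P4)] \emph{Divisor equation}~\cite[Theorem 6.5]{ST}. Suppose $s$ is holomorphic and $\nabla^s$ preserves $V[\psi^{-1}]$. Then, for a holomorphic vector field $v$ and holomorphic insertions,
\[ \langle\nabla^s_v(-\Omega\psi),x_1,\ldots,x_n\rangle^s_g=v\langle x_1,\ldots,x_n\rangle^s_g-\sum_i\langle x_1,\ldots,(\nabla^s_vx_i)_+,\ldots,x_n\rangle^s_g .\]

\item[(P5)] \emph{Initial values.} Genus zero three-point invariants vanish if some insertion is divisible by $\psi$. Moreover $\langle\Omega,x,y\rangle^s_0=\eta(x,y)$ for $x,y\in V$, and $\langle\Omega\psi\rangle^s_1=\frac1{24}\sdim V$. These values are read off from the string vertices of types $(0,1,2)$ and $(1,1,0)$; see~\cite[Sections 2.2 and 7.4]{ST}.

\item[(P6)] \emph{Morita invariance}~\cite{AT}. A Morita equivalence that matches the Calabi--Yau structures and the splittings matches all invariants.
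\end{itemize}

Shen and Tu prove (P3) and (P4) for cyclic $A_\infty$-algebras of any Calabi--Yau dimension. Their hypothesis that $\Omega$ lies in $s(V)$ is automatic for connected categories. They state (P4) over $\C[[t]]$ with constant unit and constant cyclic pairing. To apply it here, restrict the cyclic model to a formal arc, and choose a homogeneous basis containing the unit in which the pairing has its standard form.

Algebraic splittings exist over affine open sets, and their invariants are regular functions~\cite[Section 7.1]{ST}. By (P2), the invariants of a holomorphic or real-analytic splitting are holomorphic or real-analytic, respectively. A bracket without superscript always refers to $\sBT$.

\section{The holomorphic anomaly equations}\label{sec:hae}

\subsection{A holomorphic approximation of the splitting}

We compare $\sBT$ with the splitting obtained by freezing the conjugate filtration at one point.

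\begin{Lemma}\label{lem:frozen}
Near each $b\in M$ there is a holomorphic splitting $s$ such that $\nabla^s$ preserves $V[\psi^{-1}]$, and such that $R=s^{-1}\sBT$ satisfies
\[ R(b)=\id,\qquad dR|_b=-\psi\,\oC,\qquad \nabla^s|_b=D+\db-\psi^{-1}C .\]
\end{Lemma}

\begin{proof}
Let $\cW\subset\cH$ be the flat extension of $\sBT(V_b[\psi^{-1}])$ to a small ball around $b$. The decomposition $\cH=\cH_+\oplus\psi^{-1}\cW$ holds at $b$. It persists nearby, because in all but finitely many degrees one of the summands is everything. Thus $\cH_+\cap\cW\to\cH_+/\psi\cH_+=V$ is an isomorphism. Let $s$ be the $\psi$-linear extension of its inverse. The higher residue pairing takes values in $\C[\psi]$ on $\cH_+$ and in $\C[\psi^{-1}]$ on $\cW$, so $s$ is a splitting. Since $s(V[\psi^{-1}])=\cW$ is flat, $\nabla^s$ involves no positive powers of $\psi$.

By construction $R(b)=\id$, and so $\nabla^{\sBT}=R^{-1}\nabla^sR$ equals $\nabla^s+dR$ at $b$. The form $dR$ involves only positive powers of $\psi$. Comparing with~\eqref{eq:gm} gives the other two identities.
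\end{proof}

\subsection{Proof of Theorem~\ref{thm:hae}}

Suppose first that $n\geq1$. Fix $b$ and apply (P2) to $\sBT=sR$. The vertex terms are holomorphic, and the edge term vanishes at $b$. Hence only graphs with at most one edge contribute to the first derivative at $b$. By Lemma~\ref{lem:frozen}, the $\db$-derivative of the $i$-th leg term is $-\psi\oC x_i$. Since $\oC$ is self-adjoint, that of the edge term is
\[ \frac{(\psi'\,\oC\otimes\id+\id\otimes\,\psi''\,\oC)\,\eta^{-1}}{\psi'+\psi''}=\Delta .\]
The loop graph, the two-vertex graphs and the edgeless graph give the three terms of~\eqref{eq:hae}.

Now let $n=0$ and $g\geq2$. We have $\oC\Omega=0$, because $V^{-2}=0$. The case just proved and the dilaton equation give
\[ \db\langle\Omega\psi\rangle_g=\frac{2g-2}{2}\langle\Delta',\Delta''\rangle_{g-1}+\sum_{r=1}^{g-1}(2r-1)\langle\Delta'\rangle_r\langle\Delta''\rangle_{g-r}.\]
Averaging over $r\leftrightarrow g-r$ replaces $2r-1$ by $g-1$. Division by $2g-2$ yields~\eqref{eq:hae}.\qed

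\subsection{The holomorphic derivative}

Write $D\Omega=a\,\Omega$, where $a$ is a $(1,0)$-form.

\begin{Proposition}\label{prop:divisor}
Under the hypotheses of Theorem~\ref{thm:hae},
\begin{equation}\label{eq:divisor}
\langle C\Omega-a\,\Omega\psi,x_1,\ldots,x_n\rangle_g=\partial\langle x_1,\ldots,x_n\rangle_g-\sum_i\langle x_1,\ldots,Dx_i-(\psi^{-1}Cx_i)_+,\ldots,x_n\rangle_g .
\end{equation}
Moreover, for $x,y\in V$,
\begin{equation}\label{eq:yukawa}
\langle C\Omega,x,y\rangle_0=\eta(Cx,y).
\end{equation}
\end{Proposition}

\begin{proof}
In Lemma~\ref{lem:frozen} we have $R(b)=\id$ and $\partial R|_b=0$. By (P2), the invariants of $s$ and of $\sBT$ have the same values and the same $\partial$-derivatives at $b$. So for $n\geq1$, Equation~\eqref{eq:divisor} at $b$ is (P4) for $s$.

For $g\geq2$ and the single insertion $\Omega\psi$, this equation and the dilaton equation give
\[ (2g-1)\langle C\Omega-a\,\Omega\psi\rangle_g=(2g-2)\,\partial\langle\;\rangle_g+\langle C\Omega-a\,\Omega\psi\rangle_g ,\]
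which is the case $n=0$.

Finally, apply~\eqref{eq:divisor} in genus zero to the insertions $\Omega,x\psi,y$. By the string equation and (P5), the left side is $\langle C\Omega,x,y\rangle_0$. By (P5), the right side is $\langle\Omega,Cx,y\rangle_0=\eta(Cx,y)$.
\end{proof}

\subsection{Genus one, and elliptic curves}

In local coordinates on $M$, put $f_j=C_j\Omega$, a holomorphic section of $V^2$. Define $G_{j\bar i}$ by $\oC_{\bar i}f_j=G_{j\bar i}\,\Omega$. For Calabi--Yau manifolds this is the Weil--Petersson form. Theorem~\ref{thm:hae} with $(g,n)=(1,1)$, Equation~\eqref{eq:yukawa} and (P5) give the equation predicted in~\cite{BCOV93}. For simply connected threefolds it is~\cite[Theorem 7.13]{ST}.

\begin{Corollary}\label{cor:genus-one}
For a geometric family of any dimension,
\[ \db_{\bar i}\langle f_j\rangle_1=\frac12\str(C_j\oC_{\bar i})-\frac{\sdim V}{24}\,G_{j\bar i}.\]
\end{Corollary}

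\begin{example}\label{ex:elliptic}
Take a miniversal family of elliptic curves, and write $f=f_1$, $G=G_{1\bar1}$ and $\nu=\eta(\Omega,f)$. Then $G\neq0$, $\sdim V=0$ and $\Delta_{\bar1}=G\nu^{-1}\,\Omega\otimes\Omega$. Put $A_g=\langle f\psi^{2g-2}\rangle_g$ and $B_g=\langle\Omega\psi^{2g-1}\rangle_g$. By (P1) we have $\langle\Omega\rangle_r=0$, so~\eqref{eq:hae} and the string equation give
\[ \db_{\bar1}A_1=\frac G2,\qquad \db_{\bar1}A_g=G\Big(\frac{A_{g-1}}{2\nu}-B_g\Big),\qquad\db_{\bar1}B_g=G\,\frac{B_{g-1}}{2\nu}\qquad(g\geq2).\]
If $A_g$ and $B_g$ both vanished identically, so would $A_{g-1}$ and $B_{g-1}$, and eventually $A_1$. Hence there are nonzero invariants in every genus.
\end{example}

\section{Symmetries of CEI}\label{sec:symmetries}

In this section we combine~\eqref{eq:hae} and~\eqref{eq:divisor} into a flatness statement, and use it to move symmetries from one fiber to another. Reading the anomaly equation as projective flatness is an idea of Witten~\cite{Wit}, developed in~\cite{Cos,CI}. For simply connected threefolds, with marginal and dilaton insertions, Tu~\cite[Theorems 1.1 and 1.2]{Tu2} proves that the potential is projectively flat and that its annihilator is flat. We need a version for all dimensions and all insertions.

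\subsection{Givental's quantization}

We first work at a point $b\in M$. Let $\bt$ be a general even element of $V[\psi]$, so that the coefficients of odd vectors anticommute. Put
\[ \bq=\bt-\Omega\psi,\qquad\cF=\sum_{g\geq0,\;n\geq1}\frac{\hbar^{g-1}}{n!}\langle\underbrace{\bt,\ldots,\bt}_{n}\rangle_g .\]
We write $\delta_f$ for the derivative with respect to $\bt$ in the direction $f\in V[\psi]$. The symplectic form on $V[\psi^{\pm1}]$ is
\[ \omega(f,f')=\Res_{\psi=0}\eta\big(f(-\psi),f'(\psi)\big)\,d\psi .\]

Let $\fo_b$ be the finite-dimensional Lie algebra of $\psi$-linear endomorphisms of $\cH_b$ that have degree zero and are skew for the higher residue pairing. The connection $\nabla$ makes these Lie algebras into a local system $\fo$. Through $\sBT$, an element of $\fo_b$ is a finite sum $A=\sum_kA_k\psi^k$ with $A_k\in\End(V)$ and $A(-\psi)^*+A(\psi)=0$. Put $A_{>0}=\sum_{k>0}A_k\psi^k$ and
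\[ \Delta_A=\frac{\big(A_{>0}(\psi')\otimes\id+\id\otimes A_{>0}(\psi'')\big)\eta^{-1}}{\psi'+\psi''}\in V[\psi]\otimes V[\psi].\]
The quantization of $A$ is the differential operator
\begin{equation}\label{eq:quantization}
\widehat A=\frac1{2\hbar}\,\omega(A\bq,\bq)-\delta_{(A\bq)_+}+\frac\hbar2\,\delta_{\Delta_A'}\delta_{\Delta_A''}.
\end{equation}
These operators form a projective representation~\cite{Giv}:
\begin{equation}\label{eq:commutator}
[\widehat A,\widehat B]-\widehat{[A,B]}\in\C .
\end{equation}
Our signs are fixed by the rule $[\widehat A,\widehat f\,]=\widehat{Af}$, where $\widehat f=\delta_{f_+}-\hbar^{-1}\omega(f,\bq)$ for $f\in V[\psi^{\pm1}]$.

Put $P(A)=e^{-\cF}\widehat Ae^{\cF}$, computed with the Leibniz rule. It is a formal series in $\hbar$ and $\bt$, and each of its coefficients involves only finitely many invariants.

\begin{Definition}
An element $A\in\fo_b$ is an \emph{infinitesimal symmetry} if $P(A)$ is independent of $\bt$. We denote the space of infinitesimal symmetries by $\fs_b$.
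\end{Definition}

By~\eqref{eq:commutator}, $\fs_b$ is a Lie subalgebra of $\fo_b$. It does not depend on $\Omega$. Indeed, by (P1), a rescaling of $\Omega$ is absorbed by the substitution $(\bq,\hbar)\mapsto(c\bq,c^2\hbar)$, which preserves~\eqref{eq:quantization}.

\begin{Lemma}\label{lem:autoequivalence}
Let $\varphi$ be the automorphism of $\cH_b$ induced by a dg autoequivalence of $\cC_b$, and suppose that $\varphi\Omega=\Omega$. Then $\varphi\,\fs_b\,\varphi^{-1}=\fs_b$. If $\varphi$ is unipotent, then $\log\varphi\in\fs_b$.
\end{Lemma}

\begin{proof}
The map $\varphi$ preserves the pairing, the Hodge filtration and Blanc's rational structure. It therefore commutes with $\sBT$, and comes from a graded isometry of $V$. By (P6) we have $\cF(\varphi\bt)=\cF(\bt)$. The first claim follows, because~\eqref{eq:quantization} is natural under isometries fixing $\Omega$.

If $\varphi=e^N$ with $N$ nilpotent, each coefficient of $\cF(e^{kN}\bt)-\cF(\bt)$ is a polynomial in $k$ that vanishes at all integers. Differentiating at $k=0$ gives $\delta_{N\bt}\cF=0$. Since $N\bq=N\bt$, this says that $P(N)=0$.
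\end{proof}

\begin{Lemma}\label{lem:weights}
Let $N\in\fs_b$ be independent of $\psi$. Suppose that $N\Omega=h\Omega$, and that $Nx_i=h_ix_i$ for $1\leq i\leq n$, where $n\geq1$. If $\langle x_1,\ldots,x_n\rangle_g\neq0$, then $\sum_ih_i=(2g-2+n)h$.
\end{Lemma}

\begin{proof}
We have $P(N)=h\,\delta_{\Omega\psi}\cF-\delta_{N\bt}\cF$. By the dilaton equation, the genus $g$, $n$-linear part of this series takes the value $\big((2g-2+n)h-\sum_ih_i\big)\langle x_1,\ldots,x_n\rangle_g$ on $x_1,\ldots,x_n$.
\end{proof}

\subsection{Parallel transport of symmetries}

Near a given point, choose a homogeneous holomorphic frame of $V$ in which $\Omega$ and $\eta$ are constant. To do so, take $\Omega$ in $V^0$, any frames of $V^j$ for $0<j<d$, their duals for $j>d$, and an orthonormal or symplectic frame of $V^d$. In this frame $\nabla^{\sBT}=d+\Gamma$, with
\[ \Gamma=\Gamma_0-\psi^{-1}C-\psi\,\oC,\]
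where $\Gamma_0$ is the connection matrix of $D$. The form $\Gamma$ is real-analytic and takes values in $\fo$. From now on $\bt$ is constant in the frame.

\begin{Proposition}\label{prop:flat}
The one-form $\kappa=d\cF+P(\Gamma)$ is independent of $\bt$.
\end{Proposition}

\begin{proof}
Since $\oC\bq=\oC\bt$ and $\Delta_{-\psi\oC}=-\Delta$, the $(0,1)$-part of $\kappa$ is
\[ \db\cF+\delta_{\psi\oC\bt}\cF-\frac\hbar2\big(\delta_{\Delta'}\delta_{\Delta''}\cF+\delta_{\Delta'}\cF\,\delta_{\Delta''}\cF\big).\]
Its terms of positive degree in $\bt$ vanish by Theorem~\ref{thm:hae}.

Let $\bt_0$ be the coefficient of $\psi^0$ in $\bt$, and put $\Gamma^{1,0}=\Gamma_0-\psi^{-1}C$. Then $\Gamma^{1,0}(-\Omega\psi)=C\Omega-a\,\Omega\psi$, and the $(1,0)$-part of $\kappa$ is
\[ \partial\cF-\delta_{(\Gamma^{1,0}\bt)_+}\cF-\delta_{C\Omega-a\Omega\psi}\cF+\frac1{2\hbar}\eta(C\bt_0,\bt_0).\]
Consider the term of genus $g$ and of degree $n\geq1$ in $\bt$. If $(g,n)$ is stable, it vanishes by~\eqref{eq:divisor}. If $(g,n)=(0,2)$, it vanishes by~\eqref{eq:yukawa} and (P5). There is no term with $(g,n)=(0,1)$.
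\end{proof}

\begin{Theorem}\label{thm:local-system}
The Lie algebras $\fs_b$ form a local subsystem of $\fo$.
\end{Theorem}

\begin{proof}
Let $N$ be a flat section of $\fo$ over a ball carrying a frame as above, so that $dN+[\Gamma,N]=0$. Suppose that $N(b)\in\fs_b$ at one point $b$. We must show that the same holds throughout the ball.

By Proposition~\ref{prop:flat}, the operator $d+\widehat\Gamma-\kappa$ annihilates $e^{\cF}$, and $\kappa$ commutes with $\widehat N$. By~\eqref{eq:commutator} and the flatness of $N$, the commutator $\gamma=[d+\widehat\Gamma-\kappa,\widehat N]$ is a scalar one-form. With $P=P(N)$ we obtain
\[ (d+\widehat\Gamma-\kappa)(Pe^{\cF})=\gamma\,e^{\cF}.\]
Expanding the left side by the Leibniz rule gives
\begin{equation}\label{eq:ode}
dP=\gamma+\delta_{(\Gamma\bq)_+}P+\frac\hbar2\,\delta_{\Delta'}\delta_{\Delta''}P+\hbar\,\delta_{\Delta'}\cF\,\delta_{\Delta''}P .
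\end{equation}

In the ring of real-analytic functions on the ball, let $\mathcal{I}$ be the ideal generated by the coefficients in $P$ of all monomials of positive degree in $\bt$. On the right side of~\eqref{eq:ode}, the series $P$ appears only through its $\bt$-derivatives, and each coefficient is a finite sum. So the first derivatives of the generators of $\mathcal{I}$ lie in $\mathcal{I}$, and then so do all their higher derivatives. By assumption every element of $\mathcal{I}$ vanishes at $b$. The generators therefore vanish to infinite order at $b$. Being real-analytic, they vanish identically.
\end{proof}

\section{The vanishing theorem}\label{sec:vanishing}

In this section $X$ is a Calabi--Yau manifold and $\fs_X$ is its Lie algebra of infinitesimal symmetries. Setting $u=1$, we regard $\fs_X$ as a Lie algebra of even endomorphisms of $H^\bullet(X,\C)$. An element is independent of $\psi$ exactly when it preserves the grading by $p-q$.

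Under the comparison isomorphism, a Fourier--Mukai equivalence acts by its cohomological Fourier--Mukai transform~\cite[Theorem 1.2]{MS}. The normalization of Chern classes changes this action only by conjugation with an operator that is multiplication by $c^k$ on $H^k$. This has no effect on what follows. We write $e_\lambda$ for cup product with a class $\lambda$.

\subsection{Two reductions}

The first reduction is a dimension count, familiar from Gromov--Witten theory~\cite[Section 7]{Get}.

\begin{Lemma}\label{lem:dimension}
If $g\geq2$ and $2(d-3)(g-1)>\dim V^1$, then all invariants of genus $g$ vanish.
\end{Lemma}

\begin{proof}
The invariant $\langle\Omega,\Omega\psi\rangle_g$ equals $\langle\Omega\rangle_g$ by the string equation, and $(2g-1)\langle\Omega\rangle_g$ by the dilaton equation. Hence $\langle\Omega\rangle_g=0$. By induction on $n$ and the string equation, we may therefore assume that all insertions are homogeneous of positive degree. The insertions of degree one lie in the odd space $V^1$, so a nonzero invariant has at most $\dim V^1$ of them. Then $\sum_i(\deg x_i-2)\geq-\dim V^1$, which contradicts (P1).
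\end{proof}

The second reduction is the classical description of the Albanese map; see~\cite{Bea} and~\cite[Theorem 8.3]{Kaw}. For a Ricci-flat K\"ahler metric, holomorphic vector fields and holomorphic one-forms are parallel, and the two spaces are dual. In particular
\[ \dim V^1=h^0(T_X)+h^1(\cO_X)=b_1(X).\]
The group $A=\Aut^0(X)$ is an abelian variety, and $A\to\operatorname{Alb}(X)$ is an isogeny. Let $G$ be its kernel and let $Y$ be a fiber of the Albanese map. Then
\begin{equation}\label{eq:albanese}
X\cong(A\times Y)/G,\qquad 2\dim A=b_1(X).
\end{equation}
Here $G$ acts on $A$ by translations, and $Y$ is smooth and connected, with a $G$-invariant holomorphic volume form.

The cases of Theorem~\ref{thm:vanishing} not settled by Lemma~\ref{lem:dimension} will all have the following form. We have $X=(S\times Z)/G$, where $G$ is a finite abelian group acting on both factors and preserving their volume forms, and one of the following holds.
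\begin{itemize}
\item[(I)] $S$ is an abelian variety of dimension $m\geq2$, and $G\subset S$ acts on it by translations.
\item[(II)] $S$ is a K3 surface or an abelian surface, $m=2$, and $G$ acts freely on $Z$.
\end{itemize}
We allow $Z$ to be a point. A $G$-invariant even operator on $H^\bullet(S)$ acts on
\[ H^\bullet(X)=\big(H^\bullet(S)\otimes H^\bullet(Z)\big)^G .\]
Let $\mathsf{p}$ and $\mathsf{q}$ be the operators that multiply $H^{p,q}(S)$ by $p$ and by $q$. Our aim is the following statement.

\begin{Proposition}\label{prop:gradings}
In cases {\rm (I)} and {\rm (II)}, the operators $\mathsf{p}-\frac m2$ and $\mathsf{q}-\frac m2$ belong to $\fs_X$.
\end{Proposition}

\subsection{Symmetries from Noether--Lefschetz loci}

Every class in $H^{2,0}(S)$ is $G$-invariant. The density arguments in the next proof are standard; compare Green's criterion~\cite[Section 5.3.4]{Voi}.

\begin{Lemma}\label{lem:NL}
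For every $\sigma\in H^{2,0}(S)$, the operators $e_\sigma$ and $e_{\bar\sigma}$ belong to $\fs_X$.
\end{Lemma}

\begin{proof}
Put
\[ W=\{\lambda\in H^2(S,\C)^G : e_\lambda\in\fs_X\}.\]
We will show that $W=H^2(S,\C)^G$. Let $S_t$ be a smooth projective family with $G$-action, over a smooth base, that contains $S$ and stays within case (I) or (II). It gives a family of Calabi--Yau manifolds $X_t=(S_t\times Z)/G$. We claim:
\begin{itemize}
\item[$(*)$] If $\lambda\in H^2(S,\Q)^G$ becomes of type $(1,1)$ after parallel transport to some $S_t$, then $\lambda\in W$.
\end{itemize}
Indeed, $\lambda$ then defines a rational $(1,1)$-class on $X_t$, so a nonzero multiple of it is $c_1(L)$ for a line bundle $L$ on $X_t$. Tensoring with $L$ acts by $\exp(e_{c_1(L)})$, which fixes $\Omega$. Hence $e_\lambda\in\fs_{X_t}$ by Lemma~\ref{lem:autoequivalence}. Cup product with a flat class is a flat operator, so Theorem~\ref{thm:local-system} proves $(*)$.

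\emph{Case} (I). Choose a polarization of $S$, and a level structure whose level is at least three and divisible by $|G|$. The subgroup $G$ extends over the universal family on the corresponding fine moduli space, whose universal cover is the Siegel space $\mathfrak{H}_m$. The points $\tau\in\mathfrak{H}_m$ with entries in $\Q(\sqrt{-1})$ are dense. At such a point $S_\tau$ is isogenous to a power of an elliptic curve with complex multiplication, so $H^{1,1}(S_\tau)$ is spanned by rational classes. By $(*)$ and continuity, $W$ contains $H^{1,1}(S_\tau)$ for all $\tau$.

The span of these spaces is stable under $Sp_{2m}(\R)$. As a representation of this group, $H^2(S,\C)=\bigwedge^2\C^{2m}$ is the sum of the line spanned by the polarization and one irreducible summand. The span contains the polarization and has dimension at least $m^2>1$. So it is all of $H^2(S,\C)$.

\emph{Case} (II). We first note that $\dim H^2(S,\C)^G\geq4$. For a K3 surface this follows from Nikulin's classification~\cite{Nik}: the coinvariant lattice of a finite abelian group of symplectic automorphisms has rank at most $18$. For an abelian surface, choose an eigenbasis $\alpha_1,\alpha_2$ of $H^{1,0}(S)$. Then $\alpha_1\bar\alpha_1$, $\alpha_2\bar\alpha_2$, $\alpha_1\alpha_2$ and $\bar\alpha_1\bar\alpha_2$ are invariant.

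Embed $S$ in projective space by a $G$-linearized very ample line bundle, with class $\ell$. The Hilbert scheme is smooth at $[S]$, and its tangent space maps onto the first order deformations of $S$ that preserve $\ell$. Its $G$-fixed locus is therefore smooth at $[S]$, and its tangent space maps onto the $G$-invariant ones. We use the universal family over a neighborhood of $[S]$ in this fixed locus. Let $T$ be the orthogonal complement of $\ell$ in $H^2(S,\Q)^G$, and let $\sigma\neq0$. The local period map takes values in the quadric of isotropic lines in $T_\C$. It is a submersion, since contraction with $\sigma$ identifies the above deformations with $T_\C\cap H^{1,1}(S)$. So its image contains a neighborhood of $[\sigma]$.

Since $\dim T\geq3$, there is a nonzero class $\lambda_0\in T_\R\cap H^{1,1}(S)$, and $\lambda_0^2<0$ by the Hodge index theorem. The classes $r\,\gamma(\lambda_0)$, with $r>0$ and with $\gamma\in SO(T_\R)$ close to the identity, therefore fill a neighborhood of $\lambda_0$ in $T_\R$. Such a class is orthogonal to $\gamma(\sigma)$, which is the period of a nearby fiber. By $(*)$, all rational classes in this neighborhood lie in $W$, and they span $T$. Finally $\ell\in W$, again by $(*)$.
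\end{proof}

\subsection{Proof of Proposition~\ref{prop:gradings}}

We need one more autoequivalence. Let $\Phi$ be an autoequivalence of $D^b(S)$ whose kernel is linearized for the diagonal action of $G$. By~\cite[Lemma 5]{Plo}, the functor $\Phi\boxtimes\id$ induces an autoequivalence of $D^b_G(S\times Z)=D^b(X)$, compatible with pull-back to $S\times Z$. Its action on $H^\bullet(X)$ is induced by the action of $\Phi$ on $H^\bullet(S)$. The commutators below take place in the Lie algebra of Looijenga--Lunts and Verbitsky~\cite{LL,Ver}, whose relation to autoequivalences of abelian varieties was studied in~\cite{GLO}.

\subsubsection{K3 surfaces}

Let $\Phi$ be the spherical twist in $\cO_S$. Its kernel is a shift of the ideal sheaf of the diagonal, which is $G$-linearized. The induced map $\varphi$ is the identity on $H^2(S)$, and it sends $1\mapsto-[\mathrm{pt}]$ and $[\mathrm{pt}]\mapsto-1$; see~\cite[Section 8.1]{Huy}. In particular it fixes $\Omega$.

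Normalize $\sigma$ by $\int_S\sigma\bar\sigma=1$. By Lemmas~\ref{lem:autoequivalence} and~\ref{lem:NL}, the operator $\Lambda=-\varphi\,e_{\bar\sigma}\,\varphi^{-1}$ belongs to $\fs_X$. The operators $e_\sigma$ and $\Lambda$ both kill $H^{1,1}(S)$. Their nonzero values on the classes $1,\sigma,\bar\sigma,[\mathrm{pt}]$ are
\[ e_\sigma(1)=\sigma,\qquad e_\sigma(\bar\sigma)=[\mathrm{pt}],\qquad\Lambda(\sigma)=1,\qquad\Lambda([\mathrm{pt}])=\bar\sigma .\]
Hence $\mathsf{p}-1=[e_\sigma,\Lambda]\in\fs_X$. Exchanging $\sigma$ and $\bar\sigma$ gives $\mathsf{q}-1\in\fs_X$.

\subsubsection{Abelian varieties}

The group $G$ acts on $S$ by affine maps, and on the dual abelian variety $\widehat S$ through their linear parts. Choose a $G$-linearized ample line bundle $L$ on $\widehat S$, and let $\Phi$ be the conjugate of $L\otimes-$ by Mukai's Fourier transform. Then $\Phi$ is convolution with the inverse Fourier transform $\mathcal{E}$ of $L$, and $\mathcal{E}$ is linearized for the linear action of $G$ on $S$. The kernel of $\Phi$ is the pull-back of $\mathcal{E}$ under $(x,y)\mapsto y-x$. It is therefore linearized for the diagonal affine action.

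On cohomology, the Fourier transform is Poincar\'e duality with the usual signs~\cite[Lemma 9.23]{Huy}. So $\Phi$ acts by $\exp\Lambda$, where $\Lambda$ is contraction with a nonzero multiple of $c_1(L)\in\bigwedge^2H^1(S)^\vee$. Choose a basis $\alpha_1,\ldots,\alpha_m$ of $H^{1,0}(S)$ that is orthonormal for the Hermitian form defined by $L$. Let $\iota_i,\bar\iota_i$ be the contractions dual to $\alpha_i,\bar\alpha_i$. Then
\[ \Lambda=c\sum_{i=1}^m\iota_i\bar\iota_i,\qquad c\neq0 .\]
This operator kills $\Omega$, so $\Lambda\in\fs_X$ by Lemma~\ref{lem:autoequivalence}. We have $[\Lambda,e_{\bar\alpha_i}]=c\,\iota_i$ and $[\Lambda,\iota_i]=0$. For $i<j$, Lemma~\ref{lem:NL} therefore gives
\[ 2c^2\,\iota_i\iota_j=[\Lambda,[\Lambda,e_{\bar\alpha_i\bar\alpha_j}]]\in\fs_X .\]
Put $n_i=e_{\alpha_i}\iota_i$, so that $\mathsf{p}=\sum_in_i$. Using Lemma~\ref{lem:NL} again,
\[ [e_{\alpha_i\alpha_j},\iota_j\iota_i]=n_in_j-(1-n_i)(1-n_j)=n_i+n_j-1\]
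belongs to $\fs_X$. The sum of these operators over $i<j$ is $(m-1)(\mathsf{p}-\frac m2)$, and $m\geq2$. Exchanging the $\alpha_i$ with the $\bar\alpha_i$ gives the statement for $\mathsf{q}$.\qed

\begin{Corollary}\label{cor:selection}
In cases {\rm (I)} and {\rm (II)}, let $x_i\in\big(H^{p_i,q_i}(S)\otimes H^\bullet(Z)\big)^G$. If $\langle x_1\psi^{k_1},\ldots,x_n\psi^{k_n}\rangle_g\neq0$, then
\begin{equation}\label{eq:selection}
\sum_i(m-p_i)=\sum_iq_i=m(1-g).
\end{equation}
In particular $g\leq1$. If $g=1$, then $(p_i,q_i)=(m,0)$ for all $i$.
\end{Corollary}

\begin{proof}
Apply Lemma~\ref{lem:weights} to $\mathsf{p}-\frac m2$ and $\mathsf{q}-\frac m2$. Their eigenvalues on $\Omega$ are $\frac m2$ and $-\frac m2$, which gives~\eqref{eq:selection}. All summands in~\eqref{eq:selection} are nonnegative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}

We prove (1) and (2) together. If $b_1(X)\geq4$, then~\eqref{eq:albanese} puts $X$ in case (I), and Corollary~\ref{cor:selection} applies. So assume that $b_1(X)\leq2$.

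If $d=2$, then $X$ is a K3 surface, which is case (II). If $d=3$ and $h^{2,0}(X)\neq0$, then $b_1(X)=2$ by Serre duality. In~\eqref{eq:albanese}, $A$ is then an elliptic curve and $Y$ is a K3 or abelian surface. This is case (II) with $S=Y$ and $Z=A$.

If $d\geq4$, Lemma~\ref{lem:dimension} applies unless $d=4$, $b_1(X)=2$ and $g=2$. This proves (2). To finish (1), we check that a fourfold with $b_1=2$ has no holomorphic two-forms. In~\eqref{eq:albanese}, $A$ is an elliptic curve and $Y$ is a threefold with $H^1(\cO_Y)^G=0$. Since $G$ preserves the volume form of $Y$, Serre duality gives $H^2(\cO_Y)^G=0$. By the K\"unneth formula, $H^2(\cO_X)=0$.

For (3) and (4) we take $S=X$. Then $H^{p,q}(X)\subset V^{(d-p)+q}$, and~\eqref{eq:selection} shows that a nonzero invariant with insertions $x_i\psi^{k_i}$, $x_i\in V^{j_i}$, satisfies
\begin{equation}\label{eq:classical}
\sum_ij_i=2d(1-g),\qquad\sum_ik_i=3g-3+n .
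\end{equation}
The second equality follows from the first and (P1).

In genus one, all $x_i$ are multiples of $\Omega$ and $\sum_ik_i=n$, so some $k_i$ is at most one. The string and dilaton equations then reduce $n$ to one, exactly as they do for the integrals over $\overline{M}_{1,n}$. By (P5),
\[ \langle\Omega\psi^{k_1},\ldots,\Omega\psi^{k_n}\rangle_1=\sdim V\int_{\overline{M}_{1,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}.\]
The superdimension is $0$ for an abelian variety and $24$ for a K3 surface.

For a K3 surface in genus zero, the $j_i$ are even and add up to $4$. So all but at most two of the $x_i$ are multiples of $\Omega$, and the invariant has the form given in (4). If $n\geq4$ and $\sum_ik_i=n-3$, then at least three of the $k_i$ vanish, so one of $k_3,\ldots,k_n$ does. The formula in (4) follows by induction from the string equation and (P5).\qed

\begin{Corollary}\label{cor:nck3}
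Let $\cC$ be a geometric family in which one fiber is equivalent to the derived category of a K3 surface. Then Theorem~\ref{thm:vanishing}{\rm(4)} holds for every fiber. In particular, it holds for the Kuznetsov component of a general cubic fourfold.
\end{Corollary}

\begin{proof}
For a K3 surface $X$, the Lie algebra $\fo$ is the orthogonal Lie algebra of $H^\bullet(X,\C)$ with the Mukai form. The proof of Lemma~\ref{lem:NL} shows that $\fs_X$ contains $e_\lambda$ for all $\lambda\in H^2(X,\C)$. It also contains their conjugates by the spherical twist in $\cO_X$. These are the nilradicals of two opposite parabolic subalgebras, and they generate $\fo$. By Theorem~\ref{thm:local-system}, $\fs_b=\fo_b$ for all $b$. The operator that multiplies $V^j$ by $j-2$ lies in $\fo_b$. Lemma~\ref{lem:weights} applied to it gives~\eqref{eq:classical}, and we conclude as before.

For the last statement, the cubic fourfolds whose Kuznetsov component is the derived category of a K3 surface are Zariski dense~\cite{AdT}. So they meet the open set on which condition (2) of Definition~\ref{def:family} holds.
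\end{proof}

\begin{remark}\label{rem:open}
Let $d=4$ and $b_1(X)=2$, and let $\xi_1,\xi_2$ be a basis of $V^1$. The proof of Lemma~\ref{lem:dimension} reduces all genus two invariants to the invariants $\langle\xi_1,\xi_2,x_1,\ldots,x_n\rangle_2$ with $x_i\in V^2$. We expect these to vanish as well, but we have not proved it. Our method does not reach them, since such an $X$ has no holomorphic two-form.
\end{remark}

\section{The BCOV equation}\label{sec:bcov}

In this section we prove Theorem~\ref{thm:bcov}. In local coordinates on $M$, the sections $f_j=C_j\Omega$ form a frame of $U$. We write the $U\otimes U$ component of $\Delta$ as
\[ \Delta_U=\sum_{j,k}\oC^{jk}f_j\otimes f_k .\]
In case (b), components are taken with respect to the Lefschetz decomposition, which is flat and compatible with the Hodge decomposition. The symbol $\oC\diamond$ denotes contraction with $\sum\oC^{jk}\,\partial_j\otimes\partial_k\otimes\Omega^2$.

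\subsection{Covariant derivatives}

The following computation is the one made in~\cite[Section 7.4]{ST}.

\begin{Lemma}\label{lem:covariant}
For $g\geq1$ we have $D_jF_g=\langle f_j\rangle_g\,\Omega^{2g-2}$ and $D_jD_kF_g=\langle f_j,f_k\rangle_g\,\Omega^{2g-2}$.
\end{Lemma}

\begin{proof}
For $g=1$ the first identity is a definition. For $g\geq2$, Equation~\eqref{eq:divisor} with $n=0$ reads
\[ \langle f_j\rangle_g=\partial_j\langle\;\rangle_g+(2g-2)a_j\langle\;\rangle_g,\]
which is the first identity. Under the isomorphism $T_M\otimes\LL\cong U$, the form $DF_g$ thus corresponds to the section $\langle-\rangle_g\,\Omega^{2g-1}$ of $U^\vee\otimes\LL^{2g-1}$. By~\eqref{eq:divisor} and the dilaton equation,
\[ \langle f_j,f_k\rangle_g=\partial_j\langle f_k\rangle_g+(2g-1)a_j\langle f_k\rangle_g-\langle D_jf_k\rangle_g .\]
The right side is the covariant derivative of that section, evaluated on $f_k$.
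\end{proof}

By this lemma, Equation~\eqref{eq:bcov} is equivalent to
\begin{equation}\label{eq:reduced}
\db\langle\;\rangle_g=\frac12\langle\Delta_U',\Delta_U''\rangle_{g-1}+\frac12\sum_{r=1}^{g-1}\langle\Delta_U'\rangle_r\langle\Delta_U''\rangle_{g-r}.
\end{equation}

\subsection{Case (a), and threefolds with $b_1=0$}

Theorem~\ref{thm:hae} gives~\eqref{eq:reduced} with $\Delta$ in place of $\Delta_U$. The tensor $\Delta$ has total degree $4$. In case (a) we have $V^1=0$ and $V^2=U$, so
\[ \Delta-\Delta_U\in(V^0\otimes V^4)\oplus(V^4\otimes V^0).\]
For $y\in V^4$, the invariant $\langle\Omega,y\rangle_{g-1}$ vanishes by the string equation, and $\langle\Omega\rangle_r$ vanishes by (P1). This proves~\eqref{eq:reduced} in case (a).

For a Calabi--Yau threefold with $b_1=0$ we have $H^1=H^5=0$ and $h^{2,0}=h^{3,1}=0$. Hence $V^1=0$ and $V^2=H^{2,1}=H^{2,1}_{\rm prim}$, so that (b) is a special case of (a).

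\subsection{Threefolds with $b_1\neq0$}

By Serre duality, every fiber $X$ now has a nonzero holomorphic two-form. By Theorem~\ref{thm:vanishing}, all invariants of genus at least two vanish identically on $M$. So both sides of~\eqref{eq:reduced} vanish for $g\geq3$, and the left side vanishes for $g=2$. It remains to show, on each fiber $X$, that
\begin{equation}\label{eq:genus-two}
\langle\Delta_U',\Delta_U''\rangle_1+\langle\Delta_U'\rangle_1\langle\Delta_U''\rangle_1=0 .
\end{equation}

Consider the decomposition~\eqref{eq:albanese}. If $\dim A=3$, then $X$ is an abelian variety, and~\eqref{eq:genus-two} follows from Theorem~\ref{thm:vanishing}(3). The case $\dim A=2$ does not occur, since the invariant volume form of the curve $Y$ would give a third holomorphic one-form on $X$.

So let $A$ be an elliptic curve, with holomorphic one-form $\alpha$. Then $S=Y$ is a surface with volume form $\sigma$, and $H^1(S)^G=H^3(S)^G=0$. Consequently
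\[ H^{2,1}(X)=\C\,\sigma\bar\alpha\oplus H^{1,1}(S)^G\,\alpha .\]
By Corollary~\ref{cor:selection}, a genus one invariant vanishes as soon as one insertion lies in the second summand. This summand is the kernel of the functional $\eta(-,z)$, where $z=\bar\sigma\alpha\in H^{1,2}(X)$. Hence there is a constant $c$ such that
\[ \langle x,y\rangle_1+\langle x\rangle_1\langle y\rangle_1=c\,\eta(x,z)\,\eta(y,z)\qquad\text{for all }x,y\in H^{2,1}(X).\]

The class $z$ is primitive. Indeed, the polarization lies in $H^{1,1}(S)^G\oplus H^{1,1}(A)$, and these two summands annihilate $\bar\sigma$ and $\alpha$, respectively. So $\eta(-,z)$ vanishes on the complement of $U$ in $V$, and the left side of~\eqref{eq:genus-two} equals
\[ c\,\eta(\Delta',z)\,\eta(\Delta'',z)=c\,\eta(\oC z,z).\]
This is a multiple of $\int_X\oC z\wedge z$. The operator $\oC$ is a component of the Gauss--Manin connection, so it is a derivation of the cup product. Therefore
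\[ \oC z\wedge z=(\oC\bar\sigma)\,\alpha\,\bar\sigma\,\alpha+\bar\sigma\,(\oC\alpha)\,\bar\sigma\,\alpha=0,\]
because $\alpha^2=0$ and $\bar\sigma^2=0$. This proves~\eqref{eq:genus-two} and completes the proof of Theorem~\ref{thm:bcov}.\qed

\end{document}
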